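# Type III Arveson systems from arbitrary random sets: existence, rigidity and classification

Claude

*Autonomous unpublished manuscript*

**Abstract.** Every sequence of nontrivial factorizing random closed sets has, after equivalent changes of measure, an infinite product whose Arveson system is of type III. This removes all the hypotheses from a theorem of Floricel; we also show that those hypotheses cannot hold simultaneously. We then determine all isomorphisms within a class of random-set systems that contains every factorizing product of Bessel zero sets. This answers Floricel's question about the Bessel dimension. It also shows that isomorphism of type III systems is neither Borel nor classifiable by countable structures. Finally, we compute the full gauge group of a type III system.

## 1. Introduction

### 1.1 Setting

An *Arveson system* is a measurable family $(E_t)_{t>0}$ of separable Hilbert spaces with an associative unitary multiplication $E_s\otimes E_t\to E_{s+t}$. A *unit* is a nonzero measurable multiplicative section, and the system is of *type III* if it has no unit. Arveson systems classify $E_0$-semigroups on $B(H)$ up to cocycle conjugacy. The automorphism group of the system is the *gauge group* of the semigroup [A].

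Let $\mathcal C_t$ be the space of closed subsets of $[0,t]$ with the Hausdorff topology, the empty set being isolated. For a nonempty countable set $L$ of *marks*, put $\Omega_t=\mathcal C_t^L$, with points $\omega=(Z_n)_{n\in L}$. Concatenation $\oplus:\Omega_s\times\Omega_t\to\Omega_{s+t}$ is given in each coordinate by $Z\oplus Z'=Z\cup(s+Z')$. We write $\alpha*\beta$ for the image of $\alpha\otimes\beta$ under $\oplus$. A random set *has no fixed points* if it contains each given point with probability zero.

A *factorizing family* $\mu=(\mu_t)_{t>0}$ consists of probability measures on the $\Omega_t$ such that:

* **(F1)** $\mu_{s+t}\sim\mu_s*\mu_t$ (mutual absolute continuity);
* **(F2)** each $Z_n$ has no fixed points under each $\mu_t$;
* **(F3)** $\mu_t$, rescaled to $\Omega_1$, is a Borel function of $t$;
* **(F4)** $\mu_1(Z_n\ne\emptyset)>0$ for every $n$.

These are the measurable factorizing families of [F, Definition 2.3], with unused marks discarded. The remaining conditions there follow from Lemma 1 below and the measurable Radon–Nikodym theorem [F, Lemma 3.1]. By [F, Theorem 2.13], the spaces $E^\mu_t=L^2(\mu_t)$ form an Arveson system $E^\mu$ under
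$$(f\cdot g)(\omega\oplus\omega')=f(\omega)g(\omega')\Big(\frac{d(\mu_s*\mu_t)}{d\mu_{s+t}}(\omega\oplus\omega')\Big)^{1/2}.$$

A *seed* is any factorizing family with one mark; unlike [F], we assume nothing about its type. The marginals of a factorizing family are seeds. For $0<\delta<2$, the *Bessel seed of dimension $\delta$* is given by the zero set of a Bessel process of dimension $\delta$ started at $1$ [T1]. The case $\delta=1$ is the *Brownian seed*.

### 1.2 Previous results

Powers [P] found the first type III example, and Tsirelson [T2, T3] found a continuum. Further constructions are due to Bhat and Srinivasan [BS] and to Izumi and Srinivasan [IS1, IS2]. These examples are Gaussian or quasi-free, and they are distinguished by invariants of local von Neumann algebras. Markiewicz and Powers [MP] remark that little is known about gauge groups in type III.

Tsirelson [T1] and Liebscher [L] built systems with units from random sets. Liebscher [L, Note 4.4] suggested that infinite products might give type III.

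The strongest statement in that direction is Floricel's [F, Theorem 4.10]. It asserts that a product of dilated copies of a seed is of type III if the seed is of type $\mathrm{II}_0$, is "Hellinger-small", and has a linear vacuum overlap deficit. It is applied to the Brownian seed in [F, Theorem 4.34]. The paper ends by asking whether different Bessel dimensions give non-isomorphic type III systems.

In Section 3 we show that these three hypotheses are incompatible and that the Brownian product in [F] violates (F1). A different construction is therefore needed even for existence. We keep the framework of [F] and its use of Kakutani's theorem.

### 1.3 New results

**Theorem A (existence).** *Let $\nu^1,\nu^2,\dots$ be arbitrary seeds. There are seeds $\rho^n$, with $\rho^n_t\sim\nu^n_t$ for all $t$, such that $\mu_t=\bigotimes_n\rho^n_t$ is a factorizing family and $E^\mu$ is of type III.*

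Poisson seeds, which are of type I, are allowed. Thus even a locally finite point process on $[0,t]\times\mathbb N$ can give type III. Infinitely many marks are necessary, by [F, Corollary 3.3].

A *local factor* of a factorizing family $\mu$ is a family of Borel maps $Y_t:\Omega_t\to\mathcal C_t$, with no fixed points under $\mu_t$, such that for all $s,t$
$$Y_{s+t}(\omega\oplus\omega')=Y_s(\omega)\oplus Y_t(\omega')\qquad \mu_s\otimes\mu_t\text{-a.e.}$$
We use the following terms.

* A seed is *irreducible* if, whenever countably many local factors satisfy $Z=\bigcup_mY^m_t(Z)$ a.s. for every $t$, one of them satisfies $Y^m_t(Z)=Z$ a.s. for every $t$.
* A family is *perfect* if a.s. no $Z_n$ has an isolated point.
* A family is *product-dominated* if each $\mu_t$ is absolutely continuous with respect to some product $\bigotimes_n\sigma_n$ of probabilities on $\mathcal C_t$ with no fixed points.
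* A family is *regular* if it is perfect, product-dominated, and has irreducible marginals.

There are two obvious kinds of isomorphism. If relabelling by a bijection $\pi:L\to L'$ gives $\pi\mu_t\sim\mu'_t$ for all $t$, then relabelling and changing density gives $U_\pi:E^\mu\to E^{\mu'}$. A *phase* is a measurable family of unimodular functions with $\phi_{s+t}(\omega\oplus\omega')=\phi_s(\omega)\phi_t(\omega')$ a.e. It acts by multiplication as an automorphism $M_\phi$.

**Theorem B (rigidity).** *Let $\mu,\mu'$ be factorizing families and $\Theta:E^\mu\to E^{\mu'}$ an isomorphism.*

1. *If $\mu$ is perfect, then $\Theta_tL^\infty(\mu_t)\Theta_t^*=L^\infty(\mu'_t)$ for every $t$.*
2. *If $\mu$ and $\mu'$ are regular, then $\Theta=U_\pi M_\phi$ for a bijection $\pi$ and a phase $\phi$.*

*Hence, for regular families, the measure class up to relabelling is a complete invariant of $E^\mu$.*

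Bessel seeds are perfect and irreducible (Lemma 7). A nonempty Bessel zero set a.s. has Hausdorff dimension $1-\delta/2$. We therefore answer Floricel's question for every possible choice of representatives, and for mixed dimensions as well.

**Corollary.** *Two factorizing products of seeds equivalent to Bessel seeds give isomorphic systems if and only if they are equivalent after relabelling. In particular, the Bessel dimensions, counted with multiplicity, are isomorphism invariants.*

Call a parametrized collection of systems $E^\mu$ *Borel* if the rescaled laws are jointly Borel in $t$ and the parameter.

**Theorem C (complexity).**

1. *For any sequence of perfect irreducible seeds, the construction of Theorem A gives a Borel collection $(E^a)_{a\in[1,2]^{\mathbb N}}$ of type III systems with*
$$E^a\cong E^b\iff\sum_n(a_n-b_n)^2<\infty .$$
*No $E^a$ is isomorphic to the opposite of any $E^b$.*
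2. *There is a Borel collection $(E^\Gamma)$ of type III systems, indexed by the graphs on $\mathbb N$, with $E^\Gamma\cong E^{\Gamma'}\iff\Gamma\cong\Gamma'$.*

*Consequently, isomorphism of type III systems is not classifiable by countable structures on the first collection, and is complete analytic, hence not Borel, on the second.*

Compare the theorem of Sasyk and Törnquist [ST] on Araki–Woods factors.

**Theorem D (gauge group).** *There is a type III product of Brownian seeds whose gauge group is isomorphic to $\mathbb R\times(\ell^2(\mathbb N,\mathbb R)\rtimes S_{\rm fin})$. Here the group $S_{\rm fin}$ of finitely supported permutations acts by permuting coordinates.*

To my knowledge, Theorems B–D are the first results of their kinds for type III systems.

## 2. Preliminaries

For probability measures put $\|\alpha-\beta\|=\sup_A|\alpha(A)-\beta(A)|$ and $h(\alpha,\beta)=\|\sqrt{d\alpha}-\sqrt{d\beta}\|_2$. Then $\frac12h^2\le\|\alpha-\beta\|\le h$. The quantity $h^2$ is subadditive over products and does not increase under Markov kernels.

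Kakutani's theorem [Kak] says that if $\alpha_n\sim\beta_n$ for all $n$, then $\bigotimes\alpha_n$ and $\bigotimes\beta_n$ are equivalent when $\sum h(\alpha_n,\beta_n)^2<\infty$, and singular otherwise.

If $u$ is a unit of $E^\mu$, the multiplication formula shows that $\eta_t=|u_t|^2\mu_t/\|u_t\|^2$ satisfies
$$\eta_t\ll\mu_t,\qquad \eta_{s+t}=\eta_s*\eta_t. \tag{1}$$
Conversely, a Borel family of probabilities satisfying (1) gives the unit $(d\eta_t/d\mu_t)^{1/2}$ [F, Theorem 3.2].

**Lemma 1.** *Every seed satisfies $0<\nu_t(\{\emptyset\})<1$ for all $t$.*

*Proof.* The closed set $Z$ a.s. misses $0$, so it misses $[0,t/k]$ with positive probability for some $k$. By (F1), $\nu_{t/k}(\{\emptyset\})>0$, and hence $\nu_t(\{\emptyset\})>0$. If $\nu_t=\delta_\emptyset$, concatenation and restriction give $\nu_1=\delta_\emptyset$, contrary to (F4). ∎

The next two facts are standard.

**Lemma 2.** *Let $\eta$ be a probability on $\mathcal C_t$ with no fixed points. Suppose that for every $k$ we have $\eta=\eta_k^{*2^k}$ for a probability $\eta_k$ on $\mathcal C_{t2^{-k}}$. Then $\eta$ is the law of a Poisson process of constant rate $c\in[0,\infty)$.*

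*Proof.* As in Lemma 1, $\eta(\{\emptyset\})>0$; write it as $e^{-ct}$. Then $\eta_k(\{\emptyset\})=e^{-ct2^{-k}}$. Hence $\eta(Z\cap A=\emptyset)=e^{-c|A|}$ for every finite union $A$ of closed dyadic subintervals of $[0,t]$. These events form a generating $\pi$-system. ∎

**Lemma 3.** *If a probability $\eta$ is absolutely continuous with respect to $\sigma=\bigotimes_{n\ge1}\sigma_n$, its marginals satisfy $\|\eta^n-\sigma_n\|\to0$.*

*Proof.* Let $f=d\eta/d\sigma$, and let $f_N$ be its conditional expectation given the first $N$ coordinates. For $n>N$, the $n$th marginal of $f_N\sigma$ is $\sigma_n$. So $\|\eta^n-\sigma_n\|\le\|f-f_N\|_1$, which tends to $0$ as $N\to\infty$. ∎

## 3. Why a new construction is needed

This section is not used in the proofs of Theorems A–D.

Every seed has the vacuum unit $\nu_t(\{\emptyset\})^{-1/2}1_{\{\emptyset\}}$. In type $\mathrm{II}_0$ it is the only unit up to scalar factors. The overlap in [F] is then $m(t)=\nu_t(\{\emptyset\})^{1/2}$.

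Theorem 4.10 of [F] assumes $1-m(t)\ge ct$ for small $t$, with $c>0$. It also assumes Hellinger-smallness, which implies
$$h(\nu_{2t},\nu_t*\nu_t)\le Kt\qquad\text{for small }t. \tag{2}$$

**Proposition 4.** *If a seed of type $\mathrm{II}_0$ satisfies (2), then $1-m(t)=O(t^2)$. Thus no seed satisfies the hypotheses of [F, Theorem 4.10].*

*Proof.* For small $t$ put $\alpha_k=(\nu_{t2^{-k}})^{*2^k}\sim\nu_t$. By subadditivity,
$$h(\alpha_k,\alpha_{k+1})\le 2^{k/2}Kt\,2^{-k-1}.$$
So $\alpha_k$ converges in $h$ to a probability $\eta_t\ll\nu_t$ with $h(\nu_t,\eta_t)\le2Kt$. By construction $\eta_t=\eta_{t/2}*\eta_{t/2}$, so $\eta_t$ is Poisson by Lemma 2.

Suppose its rate were positive. By restriction and concatenation, the Poisson laws of that rate would be dominated by $\nu_s$ for all $s$. They would give a unit not proportional to the vacuum. Hence $\eta_t=\delta_\emptyset$, and $2(1-m(t))=h(\nu_t,\delta_\emptyset)^2\le4K^2t^2$. ∎

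**Remark.** In the Brownian example of [F], Lemma 4.32 treats only the left block, but it is then also used for the right block, where it fails.

Indeed, for that seed $\nu_t(Z\neq\emptyset)=1-e^{-\beta t}$, and $\min Z$ is conditionally uniform. Given $\min Z=x$, the diameter $g$ has density proportional to $e^{-c(x)g}(g(t-x-g))^{-1/2}$, where $c(x)=|\ln x|/x^2$. Thus $c(x)g$ converges in law to a Gamma$(1/2)$ variable $V$ as $c(x)(t-x)\to\infty$.

Let $B=\{5t/4<\min Z<3t/2,\ c(\min Z)\operatorname{diam}Z\le1\}$. On this range of $x=\min Z$ we have $c(x-t)\ge9c(x)$. So, as $t\to0$,
$$\nu_{2t}(B)=\tfrac{\beta t}{4}\big(P(V\le1)+o(1)\big),\qquad(\nu_t*\nu_t)(B)\ge\tfrac{\beta t}4\big(P(V\le9)-o(1)\big).$$
Therefore $h(\nu_{2t},\nu_t*\nu_t)^2\ge c't$ for some $c'>0$ and small $t$. By Kakutani's theorem, the product in [F, Theorem 4.34] has $\mu_2\perp\mu_1*\mu_1$.

## 4. Existence

We make the $n$th coordinate close to a Poisson process of very small clusters. Small clusters are rarely cut by a given time, which yields factorization. But each cluster has more than one point, which keeps the law away from all Poisson laws.

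### The clusters

Put $\varepsilon_n=2^{-n}$. Cut $[0,\varepsilon_n]$ into 20 equal cells, and let $K_n$ be the event that $Z$ meets exactly the cells numbered 1, 8 and 20. By (F1), (F2) and Lemma 1, $\nu^n_{\varepsilon_n}(K_n)>0$. Choose any probability $Q_n\ll\nu^n_{\varepsilon_n}$ concentrated on $K_n$.

Let $D_n$ consist of the compact sets $Z$ with $\varepsilon_n/2<\operatorname{diam}Z\le\varepsilon_n$ whose normalized copy $(Z-\min Z)/\operatorname{diam}Z$ meets $[\frac14,\frac12]$ and misses $[\frac12,\frac34]$.

A set in $K_n$ has diameter at least $0.9\varepsilon_n$. Its three parts have normalized copies in $[0,\frac1{18}]$, $[\frac3{10},\frac49]$ and $[\frac9{10},1]$. Hence $K_n\subset D_n$. The $D_n$ are translation invariant and pairwise disjoint. The mirror image of a member of $D_m$ lies in no $D_n$.

### The new seeds

Fix $a\in[1,2]$. Let $\Pi$ be a Poisson process of pairs $(x,C)\in[0,t]\times\mathcal C_{\varepsilon_n}$ with intensity $a\,\mathrm{Leb}\otimes Q_n$. Call $\Pi$ *good* if the windows $[x,x+\varepsilon_n]$ are pairwise disjoint and contained in $[0,t]$.

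The expected number of unordered pairs of positions within distance $r$ is at most $a^2tr$. Hence
$$P(\Pi\text{ is not good})\le a\varepsilon_n+a^2t\varepsilon_n\le(2+4t)\varepsilon_n. \tag{3}$$

Set $\Xi(\Pi)=\bigcup_{(x,C)\in\Pi}(x+C)$ if $\Pi$ is good, and $\Xi(\Pi)=\emptyset$ otherwise. Define
$$\rho^{n,a}_t=(1-\varepsilon_n)\operatorname{Law}(\Xi(\Pi))+\varepsilon_n\nu^n_t.$$
After rescaling, this is jointly Borel in $(a,t)$.

**Lemma 5.** *For $a,b\in[1,2]$:*

* (a) $\rho^{n,a}_t\sim\nu^n_t$.
* (b) $\|\rho^{n,a}_{s+t}-\rho^{n,a}_s*\rho^{n,a}_t\|\le(7+4s+4t)\varepsilon_n$.
* (c) $\rho^{n,a}_1(D_n)\ge1/16$.
* (d) $\rho^{m,b}_1(D_n)\le5(\varepsilon_m+\varepsilon_n)$ *for $m\ne n$. The mirror image of $\rho_1^{m,b}$ satisfies this bound for all $m$.*
* (e) $h(\rho^{n,a}_t,\rho^{n,b}_t)^2\le t(a-b)^2$ *and* $|\rho^{n,a}_1(\{\emptyset\})-e^{-a}|\le7\varepsilon_n$.

*Proof.* (a) Given the positions of a good $\Pi$, the law of $\Xi(\Pi)$ is $\delta_\emptyset*Q_n*\delta_\emptyset*\cdots*Q_n*\delta_\emptyset$. By Lemma 1 and (F1), this law and $\delta_\emptyset$ are both absolutely continuous with respect to $\nu^n_t$. The term $\varepsilon_n\nu^n_t$ gives the converse.

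(b) Split $\Pi$ on $[0,s+t]$ by position into independent processes on $[0,s]$ and $[s,s+t]$. Call them $\Pi'$ and $\Pi''$, the second translated back to $[0,t]$. If both are good, then a.s. $\Pi$ is good and $\Xi(\Pi)=\Xi(\Pi')\oplus\Xi(\Pi'')$. Apply (3) twice and add $3\varepsilon_n$ for the three mixtures.

(c) With probability $ae^{-a}(1-\varepsilon_n)$ there is exactly one cluster and its window lies in $[0,1]$. So $\rho_1^{n,a}(D_n)\ge(1-\varepsilon_n)^2ae^{-a}\ge e^{-2}/2>1/16$.

(d) In either case a single cluster does not lie in $D_n$. If a union of several clusters has diameter at most $\varepsilon_n$, then two positions are within $\varepsilon_m+\varepsilon_n$. This has probability at most $4(\varepsilon_m+\varepsilon_n)$. Add $\varepsilon_m$ for the mixture.

(e) The two measures are images, under the same Markov kernel, of Poisson laws at squared Hellinger distance $2-2e^{-t(\sqrt a-\sqrt b)^2/2}\le t(a-b)^2$. The second estimate follows from (3), since $\Pi$ is empty with probability $e^{-a}$ when $t=1$. ∎

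### Proof of Theorem A

For $a=(a_n)\in[1,2]^{\mathbb N}$, put $\mu^a_t=\bigotimes_n\rho_t^{n,a_n}$ and $E^a=E^{\mu^a}$. By (a), $\rho^{n,a_n}_{s+t}\sim\rho^{n,a_n}_s*\rho^{n,a_n}_t$. So (b) and Kakutani's theorem give (F1). Conditions (F2)–(F4) are inherited from the coordinates.

Suppose a family of probabilities $\eta$ satisfies (1) for $\mu^a$. By Lemma 2, each marginal $\eta^n_1$ is Poisson. Two independent uniform points of $[0,1]$ are within $\varepsilon_n$ with probability at most $2\varepsilon_n$. Conditioning on the number of points therefore gives $\eta^n_1(D_n)\le2\varepsilon_n$, whatever the rate.

By (c), $\liminf_n\|\eta^n_1-\rho_1^{n,a_n}\|\ge1/16$. This contradicts Lemma 3. So no such $\eta$ exists, and $E^a$ has no unit. ∎

## 5. Rigidity

For a seed of type $\mathrm{II}_0$, the algebra $L^\infty$ can be recovered from the unique unit [T1, L]. Here there may be no unit. We use instead limits of local algebras over finely divided sets, a device introduced for Gaussian systems by Tsirelson [T2].

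### Proof of Theorem B(1)

Fix $t$. Let $d\le1$ denote compatible metrics on the compact spaces $\Omega_t$ and $\Omega'_t$. Write $\omega\cap A=(Z_n\cap A)_n$.

Cut $[0,t]$ into $k$ equal closed cells. Colour them independently, red with probability $p\in(0,1)$ and blue otherwise. Let $A$ and $B$ be the unions of the red and of the blue cells. We have two convergence statements, both in probability over the colouring.

* **If $\omega$ is perfect and $p$ is fixed, then $\omega\cap A\to\omega$ as $k\to\infty$.** If an open interval $O$ meets $Z_n$, then $O\cap Z_n$ is infinite. The number of cells meeting $O\cap Z_n$ therefore tends to infinity, and one of them is red with probability tending to one. Now cover $Z_n$ by finitely many short intervals.
* **For any $\omega'$, $\omega'\cap B\to\omega'$ as $p\to0$, uniformly in $k$.** Choose a finite $\epsilon$-dense subset of $Z'_n$. Each of its points lies outside $B$ with probability at most $p$.

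Using dominated convergence, choose first $p$, then $k$, and then a particular colouring. This gives deterministic pairs $(A_j,B_j)$ with
$$\int d(\omega\cap A_j,\omega)\,d\mu_t+\int d(\omega'\cap B_j,\omega')\,d\mu'_t\longrightarrow0. \tag{4}$$

Let $f\in C(\Omega_t)$ and $g\in C(\Omega'_t)$. Put $f_j(\omega)=f(\omega\cap A_j)$ and $g_j(\omega')=g(\omega'\cap B_j)$.

For the $k$ belonging to $j$, identify $E^\mu_t=(E^\mu_{t/k})^{\otimes k}$, and likewise for $\mu'$. Then $\Theta_t=\Theta_{t/k}^{\otimes k}$. The operator $M_{f_j}$ acts only on the red tensor factors, and $M_{g_j}$ acts only on the blue ones. Hence $\Theta_tM_{f_j}\Theta_t^*$ commutes with $M_{g_j}$.

By (4), $M_{f_j}\to M_f$ and $M_{g_j}\to M_g$ strongly, with bounded norms. So $\Theta_tM_f\Theta_t^*$ commutes with $M_g$. Thus the maximal abelian algebras $\Theta_tL^\infty(\mu_t)\Theta_t^*$ and $L^\infty(\mu'_t)$ commute, and are therefore equal. ∎

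### Local factors

Fix $t$. A *grid interval* is an interval $[pt,qt]$ with rational $0\le p<q\le1$. For a local factor $Y$, (F1) and the absence of fixed points give a conull Borel set $\Omega^\circ\subset\Omega_t$ on which
$$Y_t(\omega)\cap I=\min I+Y_{|I|}\big((\omega\cap I)-\min I\big) \tag{5}$$
for all grid intervals $I$. In particular:

**(Loc)** *If $\omega,\tilde\omega\in\Omega^\circ$ agree on a neighbourhood of $x$, then $x\in Y_t(\omega)$ if and only if $x\in Y_t(\tilde\omega)$.*

**Lemma 6.** *Let $\mu$ be product-dominated, let $Y$ be a local factor of $\mu$, and let $n$ be a mark.*

* (a) $Y_t\subset\bigcup_kZ_k$ *a.s.*
* (b) *There is a local factor $y$ of the $n$th marginal such that a.s.*
$$y_t(Z_n)=\overline{Y_t\setminus\textstyle\bigcup_{k\ne n}Z_k}\subset Z_n\cap Y_t .$$
* (c) *Let $R(Z_n)\subset[0,t]$ depend only on $Z_n$ and have Borel graph. If $R(Z_n)\subset\bigcup_{k\ne n}Z_k$ a.s., then $R(Z_n)=\emptyset$ a.s.*

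*Proof.* Fix $t$ and a dominating product $\sigma=\bigotimes\sigma_k$. Let $J$ be $\emptyset$ or $\{n\}$, let $\mathcal F_J$ be generated by the coordinates in $J$, and put
$$Y^J_t=\overline{Y_t\setminus\textstyle\bigcup_{k\notin J}Z_k}.$$
We claim that $Y_t^J$ agrees $\mu_t$-a.s. with an $\mathcal F_J$-measurable map.

For a relatively open interval $O\subset[0,t]$, let
$$A=\{\omega\in\Omega^\circ:Y^J_t(\omega)\cap O\ne\emptyset\},\qquad A'=\Omega^\circ\setminus A.$$
The set $A$ is the projection of a Borel set, so it is universally measurable.

Let $F\subset L\setminus J$ be finite. Fix $\omega\in A$ and a point $x\in O\cap Y_t(\omega)$ lying in no $Z_k$ with $k\notin J$. Obtain $\tilde\omega$ by resampling the coordinates $k\in F$ independently from $\sigma_k$. Almost surely the new sets also miss $x$. Only finitely many closed sets have changed, so $\omega$ and $\tilde\omega$ then agree near $x$. By (Loc), $\tilde\omega\notin A'$.

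Let $\mathcal G_F$ be generated by the coordinates outside $F$. By Fubini's theorem we have shown that
$$\int\sigma(A\mid\mathcal G_F)\,\sigma(A'\mid\mathcal G_F)\,d\sigma=0.$$
As $F\uparrow L\setminus J$, conditional expectations given $\mathcal G_F$ converge in $L^2(\sigma)$ to those given $\mathcal F_J$. This is clear for functions of finitely many coordinates, and these are dense. Hence $\sigma(A\mid\mathcal F_J)\,\sigma(A'\mid\mathcal F_J)=0$ $\sigma$-a.e.

It follows that $A=\Omega^\circ\cap\{\sigma(A\mid\mathcal F_J)>0\}$ up to a $\sigma$-null set. Thus $A\in\mathcal F_J$ up to a $\mu_t$-null set. Countably many hitting events generate the Borel sets of $\mathcal C_t$, so the claim follows.

(a) For $J=\emptyset$, the set $Y^J_t$ is a.s. constant. It is contained in $Y_t$, which has no fixed points, so it is empty.

(b) For $J=\{n\}$, write $Y^J_t=y_t(Z_n)$ a.s. The inclusion follows from (a). Since endpoints are a.s. avoided, the definition of $Y^J$ commutes with concatenation. Hence $y$ is a local factor.

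(c) The event $\{\emptyset\ne R(Z_n)\subset\bigcup_{k\ne n}Z_k\}$ is universally measurable. Fix $Z_n$ and one point of $R(Z_n)$. Under $\sigma$, the other coordinates a.s. miss that point. So the event is $\sigma$-null, and hence $\mu_t$-null. ∎

By (c) and (F4), $Z_n\subset Z_k$ cannot hold $\mu_1$-a.s. when $n\ne k$.

### Proof of Theorem B(2)

By part (1) and von Neumann's point realization theorem, there are Borel maps $T_t:\Omega_t\to\Omega'_t$, invertible modulo null sets, with
$$(T_t)_*\mu_t\sim\mu'_t,\qquad \Theta_t^*M_g\Theta_t=M_{g\circ T_t}.$$
The multiplication unitaries identify $M_g$ with $M_{g\circ\oplus}$. So multiplicativity of $\Theta$ gives
$$T_{s+t}(\omega\oplus\omega')=T_s\omega\oplus T_t\omega'\quad\text{a.e.}$$
Hence $W_m=Z'_m\circ T$ is a local factor of $\mu$, and $Z_n\circ T^{-1}$ is a local factor of $\mu'$. Lemma 6(a), applied to the latter, gives $Z_n\subset\bigcup_mW_m$ a.s.

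Fix $n$. Let $y^m$ be the local factor given by Lemma 6(b) for $Y=W_m$. Then a.s.
$$Z_n\setminus\bigcup_my^m_t(Z_n)\subset\bigcup_{k\ne n}Z_k .$$
By Lemma 6(c), $Z_n=\bigcup_my_t^m(Z_n)$ a.s., for every $t$. Irreducibility gives an $m$ such that $Z_n=y^m_t(Z_n)\subset W_m$ a.s., for every $t$.

By symmetry, $W_m\subset Z_k$ for some $k$. Then $Z_n\subset Z_k$, so $k=n$ and $W_m=Z_n$.

Thus each $Z_n$ equals some $W_m$, and by symmetry each $W_m$ equals some $Z_n$. Distinct coordinates of the same family are not a.s. equal, so this correspondence is a bijection $\pi$. Each $T_t$ is a.e. the relabelling by $\pi$, and in particular $\pi\mu_t\sim\mu'_t$.

The automorphism $U_\pi^{-1}\Theta$ commutes with each $L^\infty(\mu_t)$. It therefore consists of multiplications by unimodular functions, and these form a phase. ∎

### Bessel seeds

We use the following classical facts [RY, T1]. The zero set of a Bessel process of dimension $\delta\in(0,2)$, started at a positive point, has the form $\tau+R$. Here $\tau$ has a strictly positive density on $(0,\infty)$. The set $R$ is independent of $\tau$ and is the zero set of the process started at $0$. It is the closed range of a stable subordinator of index $1-\delta/2$. In particular, Bessel seeds are perfect.

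**Lemma 7.** *Bessel seeds are irreducible.*

*Proof.* Let $Y$ be a local factor with $Y_t(Z)\subset Z$ a.s. Put $Z^{(t)}=(\tau+R)\cap[0,t]$, and let $G$ be the event that $\tau\in\bigcup_{j\in\mathbb N}Y_j(Z^{(j)})$.

For $s<t$ we have $Y_t(Z^{(t)})\cap[0,s]=Y_s(Z^{(s)})$ a.s. So for every $t$, on $\{\tau<t\}$, the event $G$ a.s. agrees with $\{\tau\in Y_t(Z^{(t)})\}$.

By Fubini's theorem, the following holds for a.e. $x$. Given $\tau=x$, the event $G$ is a.s. determined by $R\cap[0,q-x]$, for every rational $q>x$. Blumenthal's zero–one law then gives $g(x):=P(G\mid\tau=x)\in\{0,1\}$. Thus, for every $t$ and a.e. nonempty $Z\in\mathcal C_t$,
$$\min Z\in Y_t(Z)\iff g(\min Z)=1.$$

The empty set is an atom, so $Y_s(\emptyset)=\emptyset$ and $Y_{s+t}(s+Z)=s+Y_t(Z)$ a.s. Hence, for every $s>0$, $g(x+s)=g(x)$ for a.e. $x$. So $g$ is a.e. constant.

If $g=1$, then (5) shows that $Y_t(Z)$ a.s. contains $\min(Z\cap I)$ for every grid interval $I$ meeting $Z$. These points are dense in $Z$, so $Y_t(Z)=Z$. If $g=0$, then $Y_t(Z)$ a.s. omits $\min Z$. Countably many local factors of the second kind cannot cover $Z$. ∎

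Perfectness and irreducibility depend only on measure classes. So the Corollary follows from Theorem B.

## 6. Proof of Theorem C

### Part (1)

The families $\mu^a$ of Section 4 are regular and give a Borel collection of type III systems. If $a-b\in\ell^2$, then Lemma 5(a), (e) and Kakutani's theorem give $\mu^a_t\sim\mu^b_t$ for all $t$. So $E^a\cong E^b$.

Conversely, suppose $E^a\cong E^b$. By Theorem B, $\pi\mu^b_1\sim\mu^a_1$ for some permutation $\pi$. Put $m=\pi^{-1}(n)$, which tends to infinity with $n$. Lemma 3 gives
$$\|\rho_1^{m,b_m}-\rho_1^{n,a_n}\|\to0.$$
By Lemma 5(c) and (d), $m=n$ for all large $n$; that is, $\pi\in S_{\rm fin}$.

Kakutani's theorem, applied to the coordinates fixed by $\pi$, now gives $\sum_nh(\rho_1^{n,a_n},\rho_1^{n,b_n})^2<\infty$. By the second estimate in Lemma 5(e), $\sum_n(e^{-a_n}-e^{-b_n})^2<\infty$. Hence $a-b\in\ell^2$.

The opposite of $E^b$, in which the multiplication is reversed, is isomorphic to the system of the mirror image of $\mu^b$. This family is again regular. An isomorphism with $E^a$ would contradict Lemma 3 in the same way, because Lemma 5(d) now applies to all $m$.

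### Part (2)

Let $\beta$ be the Bessel seed of dimension $1/2$, and put
$$\gamma_t=\bigotimes_{n\ge1}\big((1-2^{-n})\delta_\emptyset+2^{-n}\beta_t\big).$$
The $n$th factor is equivalent to $\beta_t$ and lies within $2^{-n}$ of $\delta_\emptyset$. By Kakutani's theorem, $\gamma$ is factorizing and its class is invariant under all permutations of $\mathbb N$. Every finite subset of $\mathbb N$ occurs with positive probability as the set of nonempty coordinates.

For a graph $\Gamma$ on $\mathbb N$, let $\gamma^\Gamma_t$ be $\gamma_t$ conditioned on the event
$$Z_m\cap Z_n=\emptyset\quad\text{for every edge }\{m,n\}\text{ of }\Gamma.$$
Almost surely, a concatenation satisfies this condition exactly when both of its parts do. The condition also holds whenever at most one coordinate is nonempty. Hence $\gamma^\Gamma$ is factorizing and product-dominated, and all its marginals are equivalent to $\beta$.

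The sum of two independent squared Bessel processes of dimension $1/2$ is a squared Bessel process of dimension $1$ [RY, Chapter XI]. It hits zero before time $1$ with positive probability. Therefore, for $m\ne n$,
$$\gamma_1^\Gamma(Z_m\cap Z_n\ne\emptyset)=0\iff\{m,n\}\text{ is an edge of }\Gamma. \tag{6}$$

Fix a product $\mu$ of Brownian seeds from Section 4. Put $\mu^\Gamma=\gamma^\Gamma\otimes\mu$, with marks $\mathbb N\sqcup\mathbb N$, and $E^\Gamma=E^{\mu^\Gamma}$. These families are regular and are Borel in $\Gamma$.

A family satisfying (1) for $\mu^\Gamma$ would project to one for $\mu$, which was excluded in the proof of Theorem A. So $E^\Gamma$ is of type III.

A graph isomorphism gives a relabelling with $\pi\mu^\Gamma_t\sim\mu_t^{\Gamma'}$ for all $t$, and hence $E^\Gamma\cong E^{\Gamma'}$. Conversely, an isomorphism of the systems gives such a relabelling by Theorem B. It preserves Bessel dimensions, so it preserves the first copy of $\mathbb N$. By (6) it restricts to a graph isomorphism.

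### The consequences

Isomorphism of countable graphs is complete analytic [FS].

The relation $\sum_{n\in A\triangle B}1/n<\infty$ on subsets of $\mathbb N$ is not Borel reducible to isomorphism of countable structures, by Hjorth's turbulence theorem [H, Kan]. The map $A\mapsto(1+n^{-1/2}1_A(n))_n$ reduces it to the relation in part (1). ∎

## 7. Proof of Theorem D

Let $X$ be reflecting Brownian motion. Normalize its local time at $0$ so that $X$ minus the local time is a Brownian motion. By Lévy's formula counting long gaps [RY, Chapter XII], the local time is a Borel function $\Lambda(Z)$ of the zero set. It is the same function for all starting points, and it is a.s. additive under concatenation.

The next lemma is the classical description of elastic boundary conditions. We include a proof because no regularity in $t$ is assumed.

**Lemma 8.** *Let $\psi_t$ be Borel functions that are a.e. multiplicative for the Brownian seed, with $|\psi_t|=1$ and $\psi_t(\emptyset)=1$. Then there is $\theta\in\mathbb R$ such that $\psi_t=e^{i\theta\Lambda}$ a.s. for every $t$.*

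*Proof.* Assume at first only $|\psi_t|\le1$. The zero-set laws of $X$ from all starting points $x>0$ are equivalent. By the Markov property,
$$S_tf(x)=\mathbb E_x[\psi_tf(X_t)]$$
defines a contraction semigroup on $L^2(0,\infty)$.

Let $S^0_t$ be the semigroup of Brownian motion killed at $0$, and let $p_t$ be the centred Gaussian density of variance $t$. Since $\psi_t(\emptyset)=1$, both $S_t-S^0_t$ and its adjoint are dominated by the kernel $2p_t(x+y)$. Applied to $f\in C_c^\infty(0,\infty)$, both are therefore $o(t)$ in $L^2$.

It follows that $S$ is strongly continuous, and that its generator $G$ and the adjoint $G^*$ both equal $f\mapsto f''/2$ on $C_c^\infty(0,\infty)$. Hence, in terms of Sobolev spaces on $(0,\infty)$,
$$H^2_0\subset\operatorname{dom}G\subset H^2,\qquad Gf=f''/2.$$

The map $f\mapsto f-f''/2$ sends $H^2$ onto $L^2$ with a one-dimensional kernel, while $1-G$ is bijective. So $\operatorname{dom}G$ has codimension one in $H^2$. It is thus given either by $f(0)=0$, or by $f'(0)=zf(0)$ for some $z\in\mathbb C$. In the second case, contractivity gives
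$$\operatorname{Re}\langle f'',f\rangle=-\|f'\|^2-(\operatorname{Re}z)|f(0)|^2\le0.$$
Taking $f(0)=1$ and $\|f'\|$ small shows that $\operatorname{Re}z\ge0$.

The functional $1_{\{Z=\emptyset\}}$ produces the first boundary condition. By Itô's formula, $e^{-z\Lambda}$ produces the second.

The semigroup determines the expectations $\mathbb E_x[\psi_t\prod_jf_j(X_{t_j})]$ for $t_1<\dots<t_k=t$ and a.e. $x$. So it determines $\psi_t$ a.s., and $\psi$ is one of these functionals. Finally, $|\psi_t|=1$ forces $\psi_t=e^{-z\Lambda}$ with $z\in i\mathbb R$. ∎

### The system

Use Brownian seeds in Section 4, with all $a_n=1$. Given that a Brownian zero set is nonempty, its local time has a law equivalent to Lebesgue measure on $(0,\infty)$. By (F1) and additivity, the same is true given $K_n$. Reweighting by a function of $\Lambda$, we may therefore choose $Q_n$ so that $\Lambda(C)$ is exponential with mean $1$.

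Call the resulting family $\mu$. It is regular, and $E^\mu$ is of type III. By Section 6, a permutation preserving its class lies in $S_{\rm fin}$. Every element of $S_{\rm fin}$ does preserve the class, since the marginals are equivalent.

We show that the phases are exactly
$$\phi_t^{\lambda,\theta}=\exp\Big(i\lambda t+i\sum_n\theta_n\big(\Lambda(Z_n)-t\big)\Big),\qquad\lambda\in\mathbb R,\ \theta\in\ell^2(\mathbb N,\mathbb R). \tag{7}$$

### The functions (7) are phases

Let $V_t$ be a sum of a Poisson$(t)$ number of independent exponential variables of mean $1$. It has mean $t$ and finite variance. By (3), the law of $\Lambda(Z_n)$ under $\mu_t$ is within $(3+4t)2^{-n}$ of the law of $V_t$.

By coupling and the Borel–Cantelli lemma, the $\Lambda(Z_n)$ eventually agree with independent copies of $V_t$. So the series in (7) converges a.s. It is additive under concatenation, and hence defines a phase. We also record that, uniformly in $r\in\mathbb R$,
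$$\big|\mathbb E_{\mu_1}e^{ir\Lambda(Z_n)}\big|=e^{-r^2/(1+r^2)}+O(2^{-n}). \tag{8}$$

### Every phase has this form

Let $\phi$ be a phase, and let $\omega^{(n)}$ be $\omega$ with $Z_n$ replaced by $\emptyset$. By Lemma 1, the law of $\omega^{(n)}$ is absolutely continuous with respect to $\mu_t$. So
$$\psi^n_t(\omega)=\phi_t(\omega)/\phi_t(\omega^{(n)})$$
is well defined a.e. and multiplicative. It equals $1$ when $Z_n=\emptyset$. Thus a.s., for every $k$, $\psi^n_t$ is the product of $\psi^n_{t/k}$ over those of the $k$ equal cells that meet $Z_n$.

Resample finitely many coordinates other than $n$. Planar Brownian motion does not hit points, so both the old and the new sets are a.s. disjoint from $Z_n$. For large $k$ they miss all cells that meet $Z_n$. Hence $\psi^n_t$ is unchanged.

By Kolmogorov's zero–one law, $\psi^n_t$ is a.s. a function of $Z_n$. Lemma 8 then gives $\psi_t^n=e^{i\theta_n\Lambda(Z_n)}$ for a unique real $\theta_n$.

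Deleting coordinates one at a time, we obtain
$$\phi_t=\chi_{t,N}\prod_{n\le N}e^{i\theta_n\Lambda(Z_n)},$$
where $\chi_{t,N}$ is unimodular and depends only on the coordinates $n>N$. By martingale convergence, $\mathbb E[\phi_1\mid Z_1,\dots,Z_N]\ne0$ for some $N$. For this $N$, independence gives
$$0<|\mathbb E\chi_{1,N}|\le\prod_{n>N}\big|\mathbb Ee^{i\theta_n\Lambda(Z_n)}\big|.$$
By (8), $\sum_n\theta_n^2/(1+\theta_n^2)<\infty$, so $\theta\in\ell^2$.

The quotient $\phi_t/\phi_t^{0,\theta}$ is unchanged by deleting finitely many coordinates, so it is a.s. constant. This constant is measurable and multiplicative in $t$, and hence equals $e^{i\lambda t}$ for a unique $\lambda$. This proves (7).

Conjugation by $U_\pi$ fixes $\lambda$ and permutes the $\theta_n$. By Theorem B(2), the gauge group is therefore $\mathbb R\times(\ell^2(\mathbb N,\mathbb R)\rtimes S_{\rm fin})$. ∎
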